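\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\ms}{\mathsf}

\begin{document}

\title[Multiple Andrews--Gordon Identities]
{A $BC_n$ Bailey Lattice,\\ the Full Multiple Andrews--Gordon
Identities\\ and the Product Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun evaluated his $BC_n$ Rogers--Ramanujan series in terms of theta
functions for $t=q$, and raised the problem of finding product
representations for $t=q^k$. Here $BC_n$ versions of Gordon's theorem
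and of the Andrews--Gordon identities are proved for arbitrary $t$,
every odd modulus and every residue. The series are evaluated in terms
of theta functions for every positive integer $k$. In rank $n\geq2$
these specializations are shown to have infinitely many zeros in the
unit disc, so the expected products do not exist. Finally, all
specializations of Coskun's series with rational exponents that are
products are determined. Apart from the cases $n=1$ and $t=1$, they
occur only at $t=q^{-1/n}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $|q|<1$, and write $(a)_\infty=(a;q)_\infty=\prod_{i\geq0}(1-aq^i)$,
$(a)_j=(a)_\infty/(aq^j)_\infty$, $(a,b)_j=(a)_j(b)_j$ and
$\theta(a;q)=(a,q/a;q)_\infty$. The Rogers--Ramanujan identities
evaluate the series $F(z;q)=\sum_{j\geq0}z^jq^{j^2}/(q)_j$ at two
points:
\begin{equation}
G(q):=F(1;q)=\frac1{\theta(q;q^5)},\qquad
H(q):=F(q;q)=\frac1{\theta(q^2;q^5)}.
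\end{equation}
Gordon and Andrews extended them to every odd modulus
\cite[Chapter~7]{An}. Throughout this paper $N\geq2$ and $K=2N+1$. For
$1\leq i\leq N$ the Andrews--Gordon identities read
\begin{equation}\label{AG}
\sum_{n_1\geq\dots\geq n_{N-1}\geq0}
\frac{q^{n_1^2+\dots+n_{N-1}^2+n_i+\dots+n_{N-1}}}
{(q)_{n_1-n_2}\cdots(q)_{n_{N-2}-n_{N-1}}(q)_{n_{N-1}}}
=\frac{(q^K;q^K)_\infty\,\theta(q^i;q^K)}{(q)_\infty}.
\end{equation}

Coskun's $BC_n$ Bailey Lemma \cite{C1} leads to a rank $n$ analogue of
$F$, namely
\begin{equation}\label{CoskunSum}
\sum_\lambda z^{|\lambda|}q^{\lambda_1^2+\dots+\lambda_n^2}\Delta_\lambda,
\quad
\Delta_\lambda=\prod_{i=1}^n\frac1{(qt^{n-i})_{\lambda_i}}
\prod_{i<j}\frac{(qt^{j-i},t^{j-i+1})_{\lambda_i-\lambda_j}}
{(qt^{j-i-1},t^{j-i})_{\lambda_i-\lambda_j}},
\end{equation}
where $\lambda$ runs over partitions with at most $n$ parts. His
parameter $b$ is $zt^{n-1}$, and his specializations are
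\begin{equation}\label{spec}
t=q^k,\qquad z=q^{m+k(n-1)},
\end{equation}
with integers $k,m\geq0$. The $B_n$ and $D_n$ Rogers--Ramanujan
identities of \cite{C1} express \eqref{CoskunSum} as a determinant of
theta functions when $k=1$ and $m\in\{0,1,2\}$. The sequel \cite{C2}
treats all odd moduli, but only the extreme cases $i\in\{1,N\}$, and
its theta function evaluations have $k=1$ and $m\in\{0,1\}$. It is
suggested in \cite[\S4.3]{C1} that the Macdonald identities should give
products under \eqref{spec}, and the problem is left open for $k\geq1$.
Other higher rank Rogers--Ramanujan identities, such as those of
\cite{ASW} and \cite{GOW}, do have product sides, but they concern
different series. This paper removes the restrictions on $k$, $m$ and
the residue, and settles the product problem.

Section \S\ref{sec:lattice} attaches a series $R_\nu(z)$ to each
partition $\nu$ with at most $n$ parts, none exceeding $N-1$. It is a
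generating function of Gordon's type in which frequencies are replaced
by subgroups of a finite abelian group. For $n=1$, $\nu=(i-1)$ and
$z=q$ it equals \eqref{AG}, and for $N=2$, $\nu=0$ it equals
\eqref{CoskunSum}. For arbitrary $t$, Theorem~\ref{thm:Gordon} writes
$R_\nu$ as a well--poised $BC_n$ series containing a Hall--Littlewood
polynomial. Theorem~\ref{thm:Andrews} gives the analogue of the left
side of \eqref{AG} when $\nu_1-\nu_n\leq1$. This includes the
rectangles $((i-1)^n)$ for all residues $i$.

Section \S\ref{sec:series} evaluates $R_\nu$ under \eqref{spec}. For
all integers $k\geq1$ and $m\geq0$ it is an explicit form of degree $n$
in the products \eqref{AG} (Theorem~\ref{thm:theta}). If $n\geq2$, this
form has infinitely many zeros in $|q|<1$ (Theorem~\ref{thm:zeros}),
which answers the question of \cite{C1} in the negative.

One might still hope for products at fractional or negative exponents.
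Theorem~\ref{thm:class} shows that, for arbitrary rational $k$ and $m$,
the series $R_0$ is a product if and only if
\begin{equation}\label{list}
k(n-1)=0,\ z\in\{1,q\},\qquad\text{or}\qquad
t=q^{-1/n},\ z\in\{1,q^{1/n}\}.
\end{equation}
The proof also turns up an identity at a half--integer value of $k$.
For $N=2$, $n=3$, $t=p$ and $z=q=p^2$,
\begin{equation}\label{halfintro}
R_0=\frac{G(p)H(p^2)-H(p)G(p^2)}{p(1-p)}.
\end{equation}
The classification at non--integral exponents is carried out here only
for $\nu=0$, which is the series of \cite{C1,C2}.

Several of the methods are borrowed. Section \S\ref{sec:lattice}
follows the classical proofs of \eqref{AG} by the Rogers--Selberg
recursion \cite{An} and by the Bailey lattice \cite{AAB}. Its main tool
is Rains' difference operator \cite{Ra}, and the Key Lemma is a
discrete limiting form of the adjointness of that operator. Difference
systems for closely related Jackson integrals have been studied by
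Aomoto, Ito, Noumi and others; see \cite{It,IN}. Testing a series for a
product form by its expansion at $q=1$ is a familiar method
\cite{Za,Zu}.

Section \S\ref{sec:obstructions} sets up the two tests for products
that are used later, and applies them to a one dimensional example.

\section{Two Obstructions to Product Representations}
\label{sec:obstructions}

Write $q=e^{2\pi\ii\tau}=e^{-\ep}$. A \emph{product} is a function of
the form
\begin{equation}\label{product}
\rho(p)\prod_{j\geq1}(1-p^j)^{a_j},\qquad p=q^{1/l},
\end{equation}
where $l$ is a positive integer, $\rho\in\Q(p)$ is non--zero and
$(a_j)$ is a periodic sequence of integers. Every quotient of factors
$(\pm q^a;q^b)_\infty$ with positive rational $a,b$ is of this form. A
product has no zeros in a sufficiently thin strip
$0<\operatorname{Im}\tau<\tau_0$.

\begin{lemma}\label{lem:zeros}
Let $f_1,\dots,f_r$ be modular functions for a subgroup $\Gamma$ of
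finite index in $SL_2(\Z)$, holomorphic in the upper half plane, and
let $\rho_1,\dots,\rho_r$ be entire. Suppose that
$\sum_j\rho_j(\tau)f_j(\tau)$ has no zeros in some strip
$0<\operatorname{Im}\tau<\tau_0$. Then the functions
$f^\xi=\sum_j\rho_j(\xi)f_j$, for $\xi\in\mathbb C$, are scalar
multiples of a single function.
\end{lemma}

\begin{proof}
Let $\xi\in\Q$, and let $g\in\Gamma$ be a parabolic element fixing
$\xi$. Then $g^l\tau\to\xi$ locally uniformly as $l\to\infty$. The
given sum, evaluated at $g^l\tau$, equals
$\sum_j\rho_j(g^l\tau)f_j(\tau)$ and tends to $f^\xi(\tau)$. By
Hurwitz's theorem, $f^\xi$ is identically zero or has no zeros.

A function without zeros in the span of the $f_j$ has a divisor of
degree zero supported on the cusps, with orders bounded below. There
are finitely many such divisors, so these functions lie on finitely
many lines. One line therefore contains $f^\xi$ for infinitely many
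$\xi\in[0,1]$, and by analyticity for all $\xi$.
\end{proof}

\begin{lemma}\label{lem:rational}
If $f$ is a product, then as $\ep\to0^+$
\[
\log|f|\sim c_{-1}\ep^{-1}+c\log\ep+c_0+c_1\ep+c_2\ep^2+\cdots,
\]
where $c_j\in\Q$ for all $j\geq1$.
\end{lemma}

\begin{proof}
One may take $l=1$. The claim is clear for $\rho$. The logarithm of the
infinite product has Mellin transform $-\Gamma(s)\zeta(s+1)L(s)$, where
$L(s)=\sum a_jj^{-s}$. Its residue at $s=-j$ is rational for $j\geq1$,
because $\zeta(1-j)$ and $L(-j)$ are.
\end{proof}

Recall that $q^{-1/60}G$ and $q^{11/60}H$ are modular functions. Up to
exponentially small relative errors as $\ep\to0^+$,
\begin{equation}\label{GH}
G\sim \mathrm{const}\cdot q^{1/60}e^{\pi^2/(15\ep)},\qquad
H/G\sim\tfrac12(\sqrt5-1)\,q^{-1/5}.
\end{equation}
Consider $F(q^2;q)=(G-H)/q$, the first new case of the formula of
Garrett, Ismail and Stanton \cite{GIS}. The two modular functions occur
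in it with different powers of $q$, so it has infinitely many zeros by
Lemma~\ref{lem:zeros}. It also fails the test of
Lemma~\ref{lem:rational}, since \eqref{GH} gives
$c_1=(9-\sqrt5)/10$. Both arguments will be extended to rank $n$.

\section{A $BC_n$ Bailey Lattice}\label{sec:lattice}

All partitions have at most $n$ parts. The notation $\lambda'$,
$n(\lambda)$, $m_i(\lambda)$ and $e_r$ is that of \cite{M2}, with
$m_0(\lambda)=n-\lambda'_1$. Put $\delta=(n-1,\dots,1,0)$ and
\[
u=t^{-1},\qquad z=s^2t^{n-1},\qquad s'=sq^{1/2}.
\]
The identities of this section are identities of power series in $z$
over $\Q(q,t)$.

\begin{definition}
For a partition $\lambda$ let $x=x(\lambda;s)$ be the point with
coordinates $x_i=sq^{\lambda_i}t^{n-i}$. Define
$\gamma_\lambda(s)=\prod_i(st^{n-i})^{2\lambda_i}q^{\lambda_i^2}$ and
\[
w_\lambda(s)=\frac1Z\prod_{i=1}^n(-1)^{\lambda_i}
q^{\binom{\lambda_i}2}t^{(i-n)\lambda_i}(1-x_i^2)
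\frac{(qx_i/s)_\infty}{(sx_i)_\infty}
\prod_{i<j}\Phi(x_ix_j)\Phi(x_i/x_j),
\]
where
\[
\Phi(X)=(1-X)\frac{(qX/t)_\infty}{(tX)_\infty},\qquad
Z=\prod_{i=1}^n\frac{(q,t)_\infty}{(t^i)_\infty}.
\]
\end{definition}

Telescoping gives
\begin{equation}\label{winit}
w_0(s)=\prod_{i=0}^{n-1}\frac1{(qzt^i)_\infty},\qquad
w_\lambda(0)=(-1)^{|\lambda|}q^{n(\lambda')}
t^{n(\lambda)-(n-1)|\lambda|}\Delta_\lambda.
\end{equation}
Set $c(X)=(1-tX)/(1-X)$ and
\begin{align*}
C(y)&=\prod_i\frac1{1-y_i^2}\prod_{i<j}c(y_iy_j),\\
\bar C(y)&=t^{-\binom n2}C(y)\prod_i(-y_i^2)
=\prod_i\frac1{1-y_i^{-2}}\prod_{i<j}\frac{y_iy_j-u}{y_iy_j-1}.
\end{align*}
For $\sigma\in\{\pm1\}^n$ write
$x^\sigma=(x_1^{\sigma_1},\dots,x_n^{\sigma_n})$. The following
relation between the weights at $s$ and at $s'$ underlies both theorems
of this section.

\begin{lemma}[Key Lemma]\label{key}
Let $\sigma\in\{\pm1\}^n$, $\mu_i=\lambda_i+(\sigma_i-1)/2$,
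$y=x(\lambda;s)^\sigma$ and $y'=x(\mu;s')^{-\sigma}$, so that
$s'y'_i=s/y_i$. If $\lambda$ and $\mu$ are partitions, then
\begin{align}
w_\lambda(s)\,C(y)\prod_i(1-sy_i)&=w_\mu(s')\,\bar C(y'),\label{key1}\\
\gamma_\lambda(s)&=\gamma_\mu(s')\,t^{\binom n2}\prod_is'y'_i.
\label{key2}
\end{align}
If only $\lambda$ is a partition, then $C(y)\prod_i(1-sy_i)=0$. If only
$\mu$ is a partition, then $\bar C(y')=0$.
\end{lemma}

\begin{proof}
For either value of $\sigma_i$, the $i$--th factor of
$\gamma_\lambda(s)/\gamma_\mu(s')$ is $st^{n-i}/y_i$. This proves
\eqref{key2}.

Divide the left side of \eqref{key1} by
$w_\mu(s')C(y')\prod_i(-y_i'^2)$. The factors involving only the index
$i$ contribute $1$ if $\sigma_i=1$, and $t^{-2(n-i)}$ if $\sigma_i=-1$.
For $i<j$, exactly one of $x_ix_j$ and $x_i/x_j$ changes in passing
from $x(\lambda;s)$ to $x(\mu;s')$. Apply
\begin{equation}\label{Phishift}
t\,\Phi(X)\,c(X)=\Phi(qX)\,c(1/(qX))
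\end{equation}
with $X=y_iy_j$ if $\sigma_i=1$, and with $X=y'_iy'_j$ otherwise. The
pair $i<j$ then contributes $t^{-\sigma_i}$. The whole quotient is
$t^{-\binom n2}$, which proves \eqref{key1}.

Suppose only $\lambda$ is a partition. Either $\lambda_n=0$ and
$\sigma_n=-1$, so that $sy_n=1$, or else $\lambda_i=\lambda_{i+1}$ and
$(\sigma_i,\sigma_{i+1})=(-1,1)$ for some $i$, so that
$ty_iy_{i+1}=1$. If only $\mu$ is a partition, then $\mu_i=\mu_{i+1}$
and $(\sigma_i,\sigma_{i+1})=(1,-1)$ for some $i$, so that
$ty'_iy'_{i+1}=1$.
\end{proof}

\subsection{A $BC_n$ Gordon Theorem}

Let $\mathcal B$ be the set of partitions $\nu$ with $\nu_1\leq N-1$,
and put $\bar\nu=(N-1-\nu_n,\dots,N-1-\nu_1)$. For $\mu\subseteq\nu$ let
\[
\alpha_\nu(\mu)=\prod_{i\geq1}t^{\mu'_{i+1}(\nu'_i-\mu'_i)}
\qb{\nu'_i-\mu'_{i+1}}{\mu'_i-\mu'_{i+1}}_t,
\]
and let $\alpha_\nu(\mu)=0$ otherwise. When $t$ is a prime, this is the
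number of subgroups of type $\mu$ in an abelian $t$--group of type
$\nu$ \cite{Bu}.

\begin{definition}
For $\nu\in\mathcal B$ define
\begin{equation}\label{Rdef}
R_\nu(z)=\sum\alpha_\nu(\mu^0)\prod_{j\geq0}
\alpha_{\overline{\mu^j}}(\mu^{j+1})\,(zq^j)^{|\mu^j|}.
\end{equation}
The sum is over sequences $\mu^0,\mu^1,\dots$ in $\mathcal B$ with
finitely many non--zero terms.
\end{definition}

For prime $t$ this counts sequences of subgroups $A_0,A_1,\dots$ of
$(\Z/t^{N-1}\Z)^n$ with $A_{j+1}\subseteq A_j^\perp$ and with $A_0$
inside a fixed subgroup of type $\nu$. For $n=1$ these are Gordon's
conditions $\mu^j+\mu^{j+1}\leq N-1$ and $\mu^0\leq\nu$. Clearly
\begin{equation}\label{rec}
R_\nu(z)=\sum_{\mu\subseteq\nu}\alpha_\nu(\mu)\,z^{|\mu|}
R_{\bar\mu}(qz),\qquad R_\nu(0)=1.
\end{equation}
Write this as $\mathbf R(z)=M(z)\mathbf R(qz)$. Every row of $M(0)$ is
the unit vector at $\bar0$. It follows that \eqref{rec} has only one
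power series solution. It also follows that
$\|M(q^jz)\|_\infty=1+O(|q|^j)$, so \eqref{Rdef} converges absolutely
for all $z$ and $t$ when $|q|<1$.

For weakly decreasing $\nu\in\Z^n$, let $P_\nu$ be the
Hall--Littlewood polynomial with parameter $u$, and put
\[
\chi_\nu(x)=\sum_\sigma\bar C(x^\sigma)P_\nu(x^\sigma).
\]
This Laurent polynomial is a Hall--Littlewood polynomial of type $C_n$.
Up to a constant it is the hyperoctahedral symmetrization of
\[
x^\nu\prod_i\frac1{1-x_i^{-2}}
\prod_{i<j}\frac{(x_i-ux_j)(x_ix_j-u)}{(x_i-x_j)(x_ix_j-1)}.
\]
Macdonald's identity \cite{M1} gives $\chi_0=1$. If $\nu_n=-1$, the
last expression changes sign under $x_n\to1/x_n$, so $\chi_\nu=0$.

\begin{theorem}[$BC_n$ Gordon Theorem]\label{thm:Gordon}
For every $\nu\in\mathcal B$,
\begin{equation}\label{Gordon}
R_\nu(z)=\frac{s^{|\nu|}}{P_\nu(u^\delta)}\sum_\lambda
w_\lambda(s)\,\gamma_\lambda(s)^N\chi_\nu(x(\lambda;s)).
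\end{equation}
\end{theorem}

\begin{proof}
Denote the right side by $\tilde R_\nu(z)$. Each term
$\bar C(x^\sigma)P_\nu(sx^\sigma)$ is a power series in $z$. As
$z\to0$, only $\lambda=0$ and $\sigma=(-1,\dots,-1)$ contribute, and
$\tilde R_\nu(0)=1$. It remains to verify the recursion \eqref{rec}.

By \eqref{key1} and \eqref{key2},
\begin{multline*}
w_\lambda(s)\gamma_\lambda(s)^N\bar C(y)\,P_\nu(sy)
\prod_i\Big(1-\frac1{sy_i}\Big)\\
=t^{(N-1)\binom n2}s^{2|\nu|}\,
w_\mu(s')\gamma_\mu(s')^N\bar C(y')\,P_{\bar\nu}(s'y').
\end{multline*}
Sum over $\lambda$ and $\sigma$, using the vanishing statements of
Lemma~\ref{key}, and divide by $P_\nu(u^\delta)$. Since
$P_{\bar\nu}(u^\delta)=u^{(N-1)\binom n2-(n-1)|\nu|}P_\nu(u^\delta)$,
the right side becomes $z^{|\nu|}\tilde R_{\bar\nu}(qz)$.

On the left side use the Pieri rule \cite[III (3.2)]{M2} in the
inverted variables,
\[
P_\nu(y)\prod_i(1-y_i^{-1})=\sum_\kappa(-1)^r
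\prod_i\qb{m_{i-1}(\kappa)}{r_i}_uP_\kappa(y).
\]
Here $\kappa$ arises from $\nu$ by lowering $r_i$ parts from $i$ to
$i-1$, and $r=\sum r_i$. The terms with $\kappa_n=-1$ drop out because
$\chi_\kappa=0$. By \cite[III.2, Ex.~1]{M2},
$P_\nu(u^\delta)=u^{n(\nu)}(u;u)_n/\prod_{i\geq0}(u;u)_{m_i(\nu)}$.
Together with $m_i(\nu)-r_i=m_i(\kappa)-r_{i+1}$, this gives
\begin{equation}\label{Selberg}
\sum_\kappa(-1)^rt^{n(\nu)-n(\kappa)}
\prod_{i\geq1}\qb{m_i(\nu)}{r_i}_u\tilde R_\kappa(z)
=z^{|\nu|}\tilde R_{\bar\nu}(qz).
\end{equation}

Let $t$ be prime and let $A$ be an abelian $t$--group of type $\nu$. By
\cite[II (4.6)]{M2}, the coefficient of $\tilde R_\kappa$ is
$(-1)^rt^{\binom r2}$ times the number of subgroups $A'$ of type
$\kappa$ with $A/A'$ elementary of rank $r$. The M\"obius function of
the subgroup lattice equals $(-1)^rt^{\binom r2}$ on such pairs and
vanishes when $A/A'$ is not elementary \cite{Ha}. Hence the matrix in
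\eqref{Selberg} is inverse to $(\alpha_\nu(\mu))$ for every prime $t$,
and so identically in $t$. This proves \eqref{rec} for $\tilde R$.
\end{proof}

\subsection{The Lattice and the Full Andrews--Gordon Identities}

Let $\bar P^*_\mu(x;s)$ be Okounkov's $BC_n$ interpolation polynomial
\cite{O2}, normalized as in \cite{Ra}. Define a matrix indexed by
partitions by
\[
\ms B_{\lambda\mu}(s)=
\frac{\bar P^*_\mu(x(\lambda;s);s)}{\bar P^*_\mu(x(\mu;s);s)}
\prod_{(i,j)\in\mu}\big(1-q^{\mu_i+j-1}t^{2n-\mu'_j-i}s^2\big).
\]
The following facts are taken from \cite[\S3]{Ra}.
\begin{enumerate}
\item[(a)] $\ms B_{\lambda\mu}$ equals
$s^{|\mu|}\bar P^*_\mu(x(\lambda;s);s)$ times a constant independent of
$s$ and $\lambda$. It is a polynomial in $s^2$ of degree at most
$|\mu|$, and it vanishes unless $\mu\subseteq\lambda$. Also
$\ms B_{\lambda0}=1$.
\item[(b)] For every $v$,
\begin{multline*}
\sum_\sigma C(x^\sigma)\prod_i(1-sx_i^{\sigma_i})(1-vx_i^{\sigma_i}/s)\,
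\bar P^*_\mu(xq^{\sigma/2};s')\\
=q^{-|\mu|/2}\prod_i(1-vq^{\mu_i}t^{n-i})\,\bar P^*_\mu(x;s).
\end{multline*}
\end{enumerate}
The limit
$\qb\lambda\mu=\lim_{s\to\infty}\ms B_{\lambda\mu}/\ms B_{\mu\mu}$ is
the $(q,t)$--binomial coefficient of Lassalle and Okounkov
\cite{La,O1}. Put $a_\mu=(-1)^{|\mu|}q^{n(\mu')}t^{-n(\mu)}$. Then
$\ms B_{\mu\mu}(0)=1$, and the term of degree $2|\mu|$ in $s$ of
$\ms B_{\lambda\mu}$ is $a_\mu\gamma_\mu(s)\qb\lambda\mu$.

Let $\ms w$ be the row vector $(w_\lambda(s))$. Let $\ms S$ and
$\ms E_r$ be the diagonal matrices with entries $\gamma_\lambda(s)$ and
$e_r(q^\lambda t^\delta)$. In the notation of Lemma~\ref{key}, let
$\ms D_r$ have the entries $C(y)\,e_r(y/s)\prod_i(1-sy_i)$ in the
positions $(\lambda,\mu)$, and zeros elsewhere. A prime on a matrix or
vector means that $s$ is replaced by $s'$.

\begin{lemma}[Bailey Lattice]\label{lem:lattice}
One has $\ms D_r\ms B'=\ms B\ms E_r$. The matrix
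$\ms N=\ms B^{-1}\ms S\ms B$ and the vector $\ms J=\ms w\ms S\ms B$ are
given by
\[
\ms N_{\lambda\mu}=\frac{a_\mu}{a_\lambda}\qb\lambda\mu\gamma_\mu(s),
\qquad \ms J_\mu=w_\mu(0)\gamma_\mu(s).
\]
\end{lemma}

\begin{proof}
The first relation is the coefficient of $(-v)^r$ in (b). In particular
$\ms D_0\ms B'=\ms B$ and $\ms D_n\ms B'=t^{\binom n2}\ms B\ms T$, where
$\ms T=\operatorname{diag}(q^{|\mu|})$. Lemma~\ref{key} and $\chi_0=1$
give $\ms S\ms D_n=t^{\binom n2}\ms D_0\ms S'$ and
$\ms w\ms D_0=\ms w'$. Therefore
$\ms S\ms B\ms T=\ms D_0\ms S'\ms B'$, which yields
$\ms N\ms T=\ms N'$ and $\ms J\ms T=\ms J'$.

These relations say that $\ms N_{\lambda\mu}$ and $\ms J_\mu$ are
constant multiples of $s^{2|\mu|}$. To find $\ms N_{\lambda\mu}$,
compare the terms of degree $2|\lambda|+2|\mu|$ in
$\sum_\kappa\ms B_{\lambda\kappa}\ms N_{\kappa\mu}
=\gamma_\lambda\ms B_{\lambda\mu}$. Only $\kappa=\lambda$ contributes.
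To find $\ms J_\mu$, take the term of degree $2|\mu|$ in
$\sum_\lambda w_\lambda\gamma_\lambda\ms B_{\lambda\mu}$. Only
$\lambda=\mu$ contributes.
\end{proof}

The formulas for $\ms N$ and $\ms J$ are limiting cases of the Bailey
Lemma of \cite{C1}, and the case $\nu=0$ below corresponds to the
generalized Rogers--Selberg identity of \cite{C2}. The other residues
come from inserting $\ms D_r$ into the chain.

\begin{theorem}[$BC_n$ Andrews--Gordon Identities]\label{thm:Andrews}
Let $\nu\in\mathcal B$ with $\nu_1-\nu_n\leq1$. Then
\begin{multline}\label{Andrews}
R_\nu(z)=\sum_{\lambda^1\supseteq\dots\supseteq\lambda^{N-1}
\supseteq\lambda^N=0}
t^{2n(\lambda^1)-(n-1)|\lambda^1|}\Delta_{\lambda^1}\\
\cdot\prod_{j=1}^{N-1}\gamma_{\lambda^j}(s)\qb{\lambda^j}{\lambda^{j+1}}
\frac{e_{\nu'_j}(q^{-\lambda^j}u^\delta)}{e_{\nu'_j}(u^\delta)}.
\end{multline}
\end{theorem}

\begin{proof}
Write $\nu=(i^r,(i-1)^{n-r})$ with $1\leq i\leq N-1$ and
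$0\leq r\leq n$, so that $P_\nu=e_re_n^{i-1}$. Let $\mathbf1$ be the
column vector of ones. The series
\[
X=\ms w\,\ms S^i\,\ms D_{n-r}\,(\ms S')^{N-i}\,\mathbf1
\]
will be computed in two ways. First,
$e_{n-r}(y/s)\,e_n(s'y')^i=P_\nu(s'y')$. So Lemma~\ref{key} and
Theorem~\ref{thm:Gordon} give
\[
X=t^{i\binom n2}P_\nu(u^\delta)R_\nu(qz)
=t^{\binom n2}e_r(u^\delta)R_\nu(qz).
\]
Second, $\mathbf1$ is the column of $\ms B'$ indexed by $0$. By
Lemma~\ref{lem:lattice}, $X$ is the entry at $0$ of
$\ms J\,\ms N^{i-1}\ms E_{n-r}(\ms N')^{N-i}$. Expand this product and
use \eqref{winit}, together with
\[
\gamma_\lambda(s)=q^{-|\lambda|}\gamma_\lambda(s'),\qquad
q^{-|\lambda|}e_{n-r}(q^\lambda t^\delta)
=t^{\binom n2}e_r(q^{-\lambda}u^\delta).
\]
The result is \eqref{Andrews} with $s'$ in place of $s$.
\end{proof}

\section{Multiple $q$--Series Identities and Product Representations}
\label{sec:series}

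\subsection{Theta Function Evaluations}

The specialization \eqref{spec} amounts to $t=q^k$ and $s^2=q^m$. For
integers $k\geq1$ and $m\geq0$ define a Laurent polynomial by
\begin{multline*}
\Pi(x)=\sum_{a\in\Z^n}\Pi_ax^a
=\chi_\nu(x)\prod_i(1-x_i^2)(q^{1-m/2}x_i)_{m-1}\\
\cdot\prod_{i<j}\big(x_ix_j,\,x_i/x_j,\,x_j/x_i,\,1/(x_ix_j)\big)_k.
\end{multline*}
Put $d_i=k(n-i)$ and
$E=\sum_id_i\big((\frac32-N)d_i+\frac32-k-(N-1)m\big)$, and write
$|a|=\sum a_i$.

\begin{theorem}\label{thm:theta}
For $\nu\in\mathcal B$ and integers $k\geq1$, $m\geq0$, the
specialization \eqref{spec} gives
\begin{multline}\label{theta}
R_\nu=\frac{(-1)^{k\binom n2}q^{E+m|\nu|/2}}
{2^nn!\,P_\nu(u^\delta)\prod_{i=1}^n(q^k)_{k(i-1)}}\,
\frac{(q^K;q^K)_\infty^n}{(q)_\infty^n}\\
\cdot\sum_a\Pi_a\,q^{m|a|/2}\prod_{i=1}^n\theta(q^{N(m+1)+a_i};q^K).
\end{multline}
\end{theorem}

\begin{proof}
The argument is the multilateralization of \cite{C1}. For $t=q^k$ the
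series \eqref{Gordon} converges locally uniformly in $|s^2|<|q|^{-1}$.
One has $\Phi(X)=(-X)^kq^{-\binom k2}(X,1/X)_k$ and
$Z=(q)_\infty^n\prod_i(q^k)_{k(i-1)}$. Put $\ell_i=\lambda_i+d_i$ and
$y_i=\ell_i+m/2$, so that $x_i=q^{y_i}$. Collecting powers of $q$ gives
\begin{equation}\label{summand}
Zw_\lambda\gamma_\lambda^N\chi_\nu(x)=(-1)^{k\binom n2}q^E\,\Pi(x)
\prod_i(-1)^{\ell_i}q^{K\binom{\ell_i}2+N(m+1)\ell_i}.
\end{equation}
There is one exception. If $m=\lambda_n=0$, the left side is half of
the right side, since $(1-s^2)(q)_\infty/(s^2)_\infty\to1$ whereas
$1+x_n=2$.

The right side of \eqref{summand} is defined for all $\ell\in\Z^n$, and
is invariant under permutations and sign changes of the $y_i$. It
vanishes if $|y_i|<m/2$ for some $i$, or if $|y_i\pm y_j|<k$ for some
$i\neq j$. Every other orbit contains exactly one point that comes from
a partition. Such an orbit has $2^nn!$ elements, or half as many when
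$m=\lambda_n=0$. The sum over partitions is therefore $1/(2^nn!)$ times
the sum over $\Z^n$. Apply the Jacobi triple product identity to each
monomial of $\Pi$.
\end{proof}

\begin{remark}
Thus $R_\nu$ is a form of degree $n$ over $\Q(q)$ in the products
\eqref{AG}. By \eqref{rec} the same holds for negative integers $m$. If
$k=1$, the product over $i<j$ in $\Pi$ is
$\frac14\det(x_i^{j-1}+x_i^{1-j})^2$. For $\nu=0$ the Cauchy--Binet
formula then turns \eqref{theta} into an $n\times n$ determinant, as in
\cite{C1,C2}, for every $m\geq0$ and every $N$.
\end{remark}

The next evaluation has $k=1/2$. Its case $z=q$ is \eqref{halfintro}.

\begin{theorem}\label{thm:half}
For $N=2$, $n=3$, $t=p$ and $q=p^2$,
\[
R_0(z)=\frac{p}{z(1-p)}
\Big(F(z/q;p)F(z;q)-F(z/p;p)F(z/q;q)\Big).
\]
\end{theorem}

\begin{proof}
For $j\geq-1$ put $v(2j)=z^jq^{j^2}/(q)_j$ and
$v(2j+1)=z^jq^{j^2+j}/(p;q)_{j+1}$, so that $v(-2)=0$. Here
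$\Phi(X)=1-X$. With $\ell_i=2\lambda_i+3-i$, the series
\eqref{CoskunSum} becomes
\[
zp^{-3}(1-p)R_0(z)=\sum v(\ell_1)v(\ell_2)v(\ell_3)
\prod_{i<j}(p^{-\ell_i}-p^{-\ell_j}),
\]
where $\ell_1>\ell_2>\ell_3\geq0$, with $\ell_1,\ell_3$ even and
$\ell_2$ odd. The last product is the determinant with rows
$(\pi(\ell_i),p^{-\ell_i},1)$, where
$\pi(\ell)=p^{-2\ell}-p^{-\ell}-z/q$. For $\ell\geq0$,
\[
\pi(\ell)v(\ell)=(z/q)\big(v(\ell-2)-v(\ell)\big).
\]
Expand the determinant along its first column, and sum the $i$--th term
over $\ell_i$ first. These sums telescope to $z/q$ times
$v(\ell_2-1)$, $v(\ell_3-1)-v(\ell_1-1)$ and $-v(\ell_2-1)$,
respectively. The three terms combine to
\[
\frac zq\sum_{a,j\geq0}v(a-1)v(a)\,v(2j)\,(p^{-a}-q^{-j}).
\]
Since $zv(a-1)v(a)=z^ap^{a^2-a}/(p;p)_a$, the result follows.
\end{proof}

\subsection{Integral Exponents}

Let $k\geq1$ and $m\geq0$ be integers, and put $x_i=e^{\ii\phi_i}$. Up
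to a constant and a power of $q$, the function
$\Pi(x)\prod_ix_i^{-(m+1)/2}$ equals
\[
\Psi=\sum_a\Psi_ax^a=\chi_\nu\prod_i\psi_1(\phi_i)\prod_{i<j}
\psi_2\Big(\frac{\phi_i+\phi_j}2\Big)
\psi_2\Big(\frac{\phi_i-\phi_j}2\Big),
\]
where
\[
\psi_1(\phi)=\sin\phi\prod_{r=1}^{m-1}\sin\frac{\phi+\ii\ep(r-m/2)}2,
\qquad
\psi_2(\phi)=\prod_{r=0}^{k-1}\Big(\sin^2\phi+\sinh^2\frac{r\ep}2\Big).
\]
For $m=0$ read $\psi_1(\phi)=\cos(\phi/2)$. Let
$\eta=q^{1/24}(q)_\infty$. Completing squares in \eqref{summand} gives
$R_\nu=\rho\,\Theta/\eta^n$, where $\rho$ is a constant times a
rational power of $q$ times a quotient of factors $1-q^j$, and
\begin{equation}\label{Theta}
\Theta=\sum_a\Psi_a\,q^{-\|a\|^2/(2K)}\prod_i\vartheta_{a_i},\qquad
\vartheta_b=\sum_{\ell\in\Z}(-1)^\ell q^{K(\ell+m/2+b/K)^2/2}.
\end{equation}
It is classical that each $\vartheta_b/\eta$ is a modular function for
a subgroup of finite index. Poisson summation in each $\vartheta_b$
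gives
\begin{equation}\label{Poisson}
\Theta=\Big(\frac{2\pi}{K\ep}\Big)^{n/2}\sum_{j\in(2\Z+1)^n}
\ii^{m|j|}A(\pi j/K)\,e^{-\pi^2\|j\|^2/(2K\ep)},
\end{equation}
where
\[
A(\phi)=\sum_a\Psi_a\,q^{-\|a\|^2/(2K)}e^{\ii a\cdot\phi}
=e^{h\nabla^2/2}\Psi(\phi),\qquad h=-\ep/K.
\]

To expand $A$ in powers of $\ep$, regard $h$ at first as an independent
positive variable. Then $A(\phi)=\mathbb E\,\Psi(\phi+v)$, where the
$v_i$ are independent centered Gaussian variables of variance $h$. Give
$v$ weight $1$ and $h,\ep$ weight $2$, expand by weight, and put
$h=-\ep/K$ at the end. Mehta's integral \cite{FW} will be needed:
\begin{equation}\label{Mehta}
\mathbb E\prod_{1\leq i<j\leq r}(v_i-v_j)^{2k}
=h^{k\binom r2}\prod_{j=1}^r\frac{(jk)!}{k!}.
\end{equation}

\begin{theorem}\label{thm:zeros}
Let $n\geq2$ and $\nu\in\mathcal B$, and let $k\geq1$, $m\geq0$ be
integers. Under \eqref{spec}, $R_\nu$ has infinitely many zeros in
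$|q|<1$. In particular, it is not a product.
\end{theorem}

\begin{proof}
For $r=0,1,2$ let $\phi^{(r)}$ be the point whose first $r$ coordinates
are $3\pi/K$ and whose other coordinates are $\pi/K$. Put
$A_r=A(\phi^{(r)})$, an entire function of $\ep$. The odd vectors $j$
with $\|j\|^2=n+8r$ form one hyperoctahedral orbit, and the summand of
\eqref{Poisson} is constant on it.

Suppose that $R_\nu$ has finitely many zeros. Apply
Lemma~\ref{lem:zeros} to $\Theta/\eta^n$ in the form \eqref{Theta}. The
coefficient of $e^{-\pi^2(n+8r)/(2K\ep)}$ in $\ep^{n/2}\eta^nf$ is a
linear functional of the modular function $f$. Its value on $f^\xi$ is
a fixed non--zero multiple of $A_r$ at $\ep=-2\pi\ii\xi$. Hence
$A_0,A_1,A_2$ are constant multiples of one function. It suffices to
show that two of them vanish to different finite orders at $\ep=0$.

Since $K\geq5$, all coordinates of $\phi^{(r)}$ and all their half sums
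lie in $(0,\pi)$. The term of lowest weight in $\Psi/\chi_\nu$ at
$\phi^{(r)}+v$ is therefore a non--zero multiple of
\begin{equation}\label{cluster}
\prod_{i<j\leq r}(v_i-v_j)^{2k}\prod_{r<i<j}(v_i-v_j)^{2k}.
\end{equation}
At $\ep=0$ one has $u=1$, and $\chi_\nu$ is the sum of
$\prod_i\sin((\beta_i+1)\phi_i)/\sin\phi_i$ over the distinct
rearrangements $\beta$ of $\nu$. This is positive at $\phi^{(0)}$. By
\eqref{Mehta}, $A_0$ has order exactly $k\binom n2$. Moreover, at $u=1$,
\[
\frac{\chi_\nu(\phi^{(1)})}{\chi_\nu(\phi^{(0)})}
=\frac{\sin(\pi/K)}{n\sin(3\pi/K)}
\sum_{i=1}^n\Big(1+2\cos\frac{2\pi(\nu_i+1)}K\Big).
\]

\emph{Case 1: the last sum is not zero.} Then $A_1$ has order
$k\binom{n-1}2<k\binom n2$.

\emph{Case 2: the last sum is zero.} Average it over its Galois
conjugates. For odd $l\geq3$, the mean of the primitive $l$--th roots
of unity is at least $-1/2$, with equality only for $l=3$. So
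$\nu_i+1=b$ for all $i$, where $K=3b$. Differentiating $\bar C$ in $u$
gives
\[
\chi_\nu\prod_i\sin\phi_i=\prod_i\sin b\phi_i
-k\ep\sum_{i<j}\sum_{l=1}^{b-1}\sin l\phi_i\sin l\phi_j
\prod_{r\neq i,j}\sin b\phi_r+O(\ep^2).
\]
Now $3\pi/K=\pi/b$ and $\sum_{l<b}\sin^2(l\pi/b)=b/2$. Thus the term of
lowest weight in $\chi_\nu$ at $\phi^{(2)}+v$ is a non--zero multiple
of $b^2v_1v_2-bk\ep/2$. With respect to the weight \eqref{cluster},
the normalized mean of $v_1v_2$ is $-kh=k\ep/(3b)$. The mean of the
whole term is $-bk\ep/6\neq0$. Hence $A_2$ has order
$k\binom{n-2}2+k+1$. This differs from $k\binom n2$ by the odd number
$2k(n-2)-1$.
\end{proof}

\subsection{Rational Exponents}

From now on $\nu=0$. When $k$ and $m$ are not integers there is in
general no theta function formula to work with. The next lemma shows
that the expansion at $q=1$ can nevertheless be interpolated from the
integral case.

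\begin{lemma}\label{lem:poly}
For real $k$ and $m$, the specialization \eqref{spec} satisfies
$\log R_0\sim\sum_{j\geq-1}c_j(k,m)\ep^j$ as $\ep\to0^+$, where $c_j$
is a polynomial of degree at most $j+1$.
\end{lemma}

\begin{proof}
Let $0\leq z\leq2$ and $1/2\leq t\leq2$. The matrix $M(z)$ is
non--negative. For $z>0$ its square is positive, because the row and
the column indexed by $\bar0$ are positive. Its spectral radius
$\Lambda_0$ is thus a simple eigenvalue with a positive eigenvector
$\mathbf v_0$. The same holds at $z=0$, with $\Lambda_0=1$ and
$\mathbf v_0=\mathbf1$. Normalize $\mathbf v_0$ so that its entry at
$0$ is $1$. Both $\Lambda_0$ and $\mathbf v_0$ are analytic in $(z,t)$.

Since $\Lambda_0$ is simple, the equation
$M(z)\mathbf v(e^{-\ep}z)=\Lambda(z)\mathbf v(z)$ has a unique formal
solution $\Lambda=\sum\Lambda_j\ep^j$,
$\mathbf v=\sum\mathbf v_j\ep^j$ with these leading terms and the same
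normalization. Its coefficients are analytic in $(z,t)$, and at $z=0$
it reduces to $\Lambda=1$, $\mathbf v=\mathbf1$. After truncation at
$\ep^J$, the equation holds in each entry up to a factor
$1+O(z\ep^{J+1})$.

Now $\mathbf R(z)=\lim_{l\to\infty}M(z)\cdots M(q^{l-1}z)\mathbf v(q^lz)$.
Non--negative matrices preserve entrywise inequalities, so the
truncated equation can be iterated. This gives
\[
\log R_0(z)=\sum_{l\geq0}\log\Lambda(q^lz)+O(\ep^J).
\]
By the Euler--Maclaurin formula the right side is
$\sum_{j=-1}^{J-1}W_j(z,t)\ep^j+O(\ep^J)$, uniformly near
$(z,t)=(1,1)$, with $W_j$ analytic. Substitute \eqref{spec} and apply
Taylor's formula.
\end{proof}

The first two coefficients are expressed in terms of
\begin{gather*}
\beta=\frac{m-1}2,\quad S=1+k(n-1),\quad d=nS-1=(n-1)(1+kn),\\
B=\beta(2\beta+S),\quad D=kd,\quad
U=\frac1{\sin^2\phi},\quad V=\frac1{1-\cos\phi}.
\end{gather*}

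\begin{lemma}\label{lem:c12}
For rational $k,m$ and $j=1,2$, one has $(-K)^jc_j-C_j\in\Q$, where
$\phi=\pi/K$ and
\begin{align*}
C_1/n={}&\tfrac14DU+\tfrac12BV,\\
C_2/n={}&\tfrac1{32}D(2S-5kn)U^2
+\tfrac1{48}D\big(2S+5kn+6\beta+K^2(k-1)\big)U\\
&+\tfrac18\big(B(S-4\beta)-2D\beta\big)V^2\\
&+\tfrac1{24}\big(3B(S+2\beta)+D\beta+K^2(B(2\beta-S)+D\beta)\big)V.
\end{align*}
\end{lemma}

\begin{proof}
A polynomial with rational values at all pairs of positive integers has
rational coefficients. By Lemma~\ref{lem:poly} one may therefore take
$k,m$ to be positive integers. By \eqref{Poisson}, $(-K)^jc_j$ then
differs by a rational number from the coefficient of $h^j$ in
$\log A(\phi,\dots,\phi)$, where $\ep=-Kh$ and $\phi=\pi/K$. Treat
$\phi$ as a variable. The terms of this coefficient that do not involve
$\phi$ are rational, and they are omitted below.

Write $v_i=v_0+\xi_i$ with $\sum\xi_i=0$. Then $v_0$ is independent of
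$\xi$ and has variance $h/n$. Put $p_r=\sum\xi_i^r$, and let
$\langle\cdot\rangle_0$ be the mean with respect to the weight
$e^{-p_2/(2h)}\prod_{i<j}(\xi_i-\xi_j)^{2k}$. If $f$ is homogeneous of
degree $l$, then $\langle p_2f\rangle_0=(d+l)h\langle f\rangle_0$.
Integration by parts along the vector fields with components
$\xi_i^3-p_3/n$ and $\sum_{j\neq i}(\xi_i-\xi_j)^{-1}$ gives
\[
\langle p_4\rangle_0=\kappa dh^2,\qquad
\Big\langle\sum_{i<j}(\xi_i-\xi_j)^{-2}\Big\rangle_0
=\frac{\binom n2}{(4k-2)h},
\]
where $\kappa=3-3/n+k(2n-3)$. The actual factor
$\prod_{i<j}\psi_2((\xi_i-\xi_j)/2)$ is a constant times
\[
\prod_{i<j}(\xi_i-\xi_j)^{2k}\Big(1-\frac{kn}{12}p_2
+\frac{k(k-1)(2k-1)}6\,\ep^2\sum_{i<j}(\xi_i-\xi_j)^{-2}+\cdots\Big).
\]
With this factor in the weight, the mean of $p_2$ becomes
\[
dh-\frac{kn}{12}\big(2d+K^2(n-1)(k-1)\big)h^2+O(h^3),
\]
and odd polynomials have mean zero.

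Put $L_1=\log\sin\phi$ and $L_2=2\log\sin(\phi/2)$, so that $L_1''=-U$
and $L_2''=-V$. Up to $O(\ep^4)$,
\begin{align*}
\log\psi_1&=L_1+\beta L_2+\tfrac1{24}\beta(4\beta^2-1)\ep^2V,\\
\log\psi_2&=2kL_1+\tfrac1{24}k(k-1)(2k-1)\ep^2U.
\end{align*}
Expand $\prod_i\psi_1(\phi+\xi_i)\prod_{i<j}\psi_2(\phi+(\xi_i+\xi_j)/2)$
to weight four and average over $\xi$. The logarithm of the result is
$g_0+hg_1+h^2g_2+O(h^3)$. With $f=-\frac12((S-kn/2)U+\beta V)$, one has
$g_0=n(SL_1+\beta L_2)$, $g_1=df$ and
\begin{align*}
g_2={}&df^2-\tfrac1{12}kn\big(2d+K^2(n-1)(k-1)\big)f\\
&+\tfrac1{48}K^2n\big(k(n-1)(k-1)(2k-1)U+2\beta(4\beta^2-1)V\big)\\
&-\tfrac1{24}d\Big(\big((1-k+\tfrac18kn)\kappa+\tfrac38k(d+2)\big)U''
+\beta\kappa V''\Big).
\end{align*}

Averaging over $v_0$ applies $e^{h\partial^2/(2n)}$, where
$\partial=\partial/\partial\phi$. Put $Y=g_0''+(g_0')^2$ and
$\mathcal L=\partial^2+2g_0'\partial$. The heat equation gives
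\[
C_1=g_1+\frac Y{2n},\qquad
C_2=g_2+\frac1{2n}\mathcal L\Big(g_1+\frac Y{4n}\Big).
\]
The stated formulas follow on substituting $U''=6U^2-4U$,
$V''=3V^2-V$, $2UV=U+V^2$ and
\begin{align*}
Y&=n\big(SdU+\beta(2d+1+2n\beta)V\big)+\mathrm{const},\\
\mathcal LU&=(2-4d)U^2-2n\beta V^2+(4d+2n\beta)U,\\
\mathcal LV&=(1-2d-4n\beta)V^2+(2d+1+2n\beta)V.\qedhere
\end{align*}
\end{proof}

One parameter value will require the third coefficient. It is reduced
to the determinant case $k=1$ by a congruence.

\begin{lemma}\label{lem:c3}
For $N=2$ and $n=3$, the number $c_3(-5/14,6/7)$ is irrational.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:theta} and \eqref{GH}, $c_3$ takes values in
$\Q(\sqrt5)$ at positive integers. So $c_3=c'+\sqrt5\,c''$, where
$c',c''\in\Q[k,m]$ have degree at most $4$. Powers of $q$ and factors
$1-q^j$ contribute nothing to $c_3$.

Let $k,m\in\{1,\dots,5\}$. Then $A_0$ is a finite sum of powers $q^r$,
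$r\in\Z[1/10]$, with coefficients in $\Z[1/2,e^{\pi\ii/10}]$. As a power
series in $1-q$ it is therefore integral at $19$. By \eqref{Mehta}, its
lowest coefficient is $\pm(2k)!\,(3k)!/k!^2$ times powers of $2$, $5$,
$\sin(\pi/5)$ and $\sin(\pi/10)$. This is a unit at $19$. Hence
$c_3(k,m)$, and with it $c''(k,m)$, is integral at $19$. Interpolation
on this $5\times5$ grid shows that all coefficients of $c''$ are
integral at $19$. Consequently
\begin{equation}\label{cong}
c''(-5/14,6/7)\equiv c''(1,-1/2)\pmod{19}.
\end{equation}

For $k=1$, the Cauchy--Binet formula reduces \eqref{CoskunSum} to
$\det(F_{m+i-j})_{1\leq i,j\leq3}$, where $F_j=F(q^j;q)$, up to a sign,
a power of $q$ and factors $1-q^j$. By $F_{j-1}=F_j+q^jF_{j+1}$, this
determinant equals $q^{-2}(1-q)$ times
\[
-(1+q)F_m^3+(1+2q)F_m^2F_{m+1}+(2q^{m+1}-q)F_mF_{m+1}^2
-q^{m+1}F_{m+1}^3.
\]
For integral $m$, express this through $F_0=G$ and $F_1=H$, and use
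\eqref{GH}. For example, when $m=0$ one obtains $qG^3$ times
\[
-1-e^{5X}+g(2e^X+e^{6X})+g^2e^{2X}-g^3e^{3X},\qquad
g=\tfrac12(\sqrt5-1),\quad X=\ep/5.
\]
Expanding the logarithms of these exponential polynomials gives
\[
\begin{array}{c|ccccc}
m&-2&-1&0&1&2\\\hline
-5^5c''(1,m)/3&162&37&37&162&437
\end{array}
\]
The polynomial of degree at most $4$ through these values equals
$2811/128$ at $m=-1/2$. Since $19$ does not divide $2811$, both sides
of \eqref{cong} are non--zero.
\end{proof}

\begin{theorem}\label{thm:class}
Let $n\geq1$, $N\geq2$ and $k,m\in\Q$. Under \eqref{spec}, the series
$R_0$ is a product if and only if \eqref{list} holds.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} For $n=1$, the series $R_0(q)$ and
$R_0(1)=R_{(N-1)}(q)$ are the cases $i=1$ and $i=N$ of \eqref{AG}. For
$t=1$, the number $\alpha_\nu(\mu)$ counts the rearrangements of $\mu$
that are bounded by $\nu$ in every coordinate. So \eqref{rec} is
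satisfied by the product of the rank one series $R_{(\nu_i)}$, and
$R_0$ is the $n$--th power of the rank one series.

Now let $n\geq2$, $q=p^n$ and $t=1/p$. No denominator of
$w_\lambda/w_0$ vanishes identically, while the factor
$(t^n)_{\lambda_1-\lambda_n}$ vanishes unless
$\lambda_1-\lambda_n\leq1$. There is one such partition $\lambda(j)$ of
each size $j$, and $\gamma_{\lambda(j)}=z^jp^{j^2}$. The coordinates of
$x(\lambda(j);s)$ are $X,Xp,\dots,Xp^{n-1}$ in some order, where
$X=sp^{j+1-n}$. Passing to $\lambda(j+1)$ replaces the coordinate $X$
by $qX$. By \eqref{Phishift},
\begin{align*}
\frac{w_{\lambda(j+1)}}{w_{\lambda(j)}}
&=-\frac Xs\,\frac{(1-q^2X^2)(1-sX)}{(1-X^2)(1-qX/s)}
\prod_{i=1}^{n-1}
\frac{c(p^{-i})\,c(X^2p^i)}{c(p^{i-n})\,c(X^{-2}p^{-n-i})}\\
&=-p^j\frac{(1-zp^{2j+2})(1-zp^j)}{(1-zp^{2j})(1-p^{j+1})}.
\end{align*}
Also $w_0=1/(zp;p)_\infty$ by \eqref{winit}. These are the rank one
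weights in base $p$. By Theorem~\ref{thm:Gordon}, $R_0(z)$ is the rank
one series in base $p$, and this is a product for $z\in\{1,p\}$.

\emph{Necessity.} Condition \eqref{list} is equivalent to $B=D=0$.
Suppose that $R_0$ is a product. By Lemmas~\ref{lem:rational} and
\ref{lem:c12}, the numbers $C_1$, $C_2$ and $c_3$ are rational.

Let $N\geq3$. Then $\omega=\cos(\pi/K)$ has degree at least $3$ over
$\Q$. The relation $D+2B(1+\omega)=(4C_1/n)(1-\omega^2)$ forces
$B=D=0$.

Let $N=2$. Then $U=2+\frac25\sqrt5$ and $V=3+\sqrt5$. The coefficients
of $\sqrt5$ in $C_1$ and $C_2$ are
\[
\frac n{10}(5B+D)\qquad\text{and}\qquad
-\frac n{120}(S+4\beta)(20B+11D).
\]
Both must vanish. If $D=0$, then $B=0$. Otherwise $n\geq2$ and
$20B+11D=7D\neq0$, so $\beta=-S/4$ and $8D=5S^2$. In terms of
$y=k(n-1)$, this says that $m=(1-y)/2$ and
\[
(3n+5)y^2-2(n-1)y-5(n-1)=0.
\]
The discriminant is $4((4n+1)^2-25)$. For $n\geq2$ it is a square only
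when $4n+1=13$. Hence $n=3$, and $(k,m)$ is $(-5/14,6/7)$ or $(1/2,0)$.

The first pair is excluded by Lemma~\ref{lem:c3}. For the second,
\eqref{halfintro} gives
\[
p(1-p)R_0=p^{-7/20}f_1-p^{-3/20}f_2,
\]
where $f_1=p^{7/20}G(p)H(p^2)$ and $f_2=p^{3/20}H(p)G(p^2)$ are
linearly independent modular functions. By Lemma~\ref{lem:zeros}, $R_0$
has zeros in every strip $0<\operatorname{Im}\tau<\tau_0$, and so it is
not a product.
\end{proof}

\end{document}
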